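\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,mathtools,microtype}
\usepackage[text={144mm,220mm},centering]{geometry}
\title{Polynomial bounds on torsion by counting commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SI}{\operatorname{SI}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

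\begin{document}

\begin{abstract}
Clark and Pollack proved that an elliptic curve with rational $j$-invariant over a number field of degree $d$ has torsion subgroup of exponent $O_\epsilon(d^{3/2+\epsilon})$ and order $O_\epsilon(d^{5/2+\epsilon})$. We deduce this in about a page from the boundedness of cyclic isogenies over $\Q$, using the Weil pairing and an elementary lemma on subgroups of $\GL_2(\Z/n\Z)$. The argument needs no ramification estimates and no open image theorem. It bounds the exponent by $O(d\log\log 3d)$, and hence the order by the square of this. We obtain the same bounds in the other three settings considered by Clark and Pollack.
\end{abstract}

\maketitle

\section*{Notation}
\noindent
Number fields are subfields of a fixed algebraic closure $\Qbar$ of $\Q$, and $\gal_K=\Aut(\Qbar/K)$. We write $\mu_n$ for the group of $n$th roots of unity and $\varphi$ for Euler's function. For an elliptic curve $E$ over a number field $K$, the torsion subgroup of $E(K)$ is $E(K)[\tors]$ and its exponent is $\exp E(K)[\tors]$. A subgroup of $E(\Qbar)$ is \textbf{$K$-rational} if it is stable under $\gal_K$.

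For each $j\in\Qbar$, fix an elliptic curve $E_j$ over $\Q(j)$ with invariant $j$. Let $I(j)$ be the supremum of the orders of the finite cyclic $\Q(j)$-rational subgroups of $E_j$.

\section{Introduction}

\subsection{Known polynomial bounds}
Let $E$ be an elliptic curve over a number field $F$ of degree $d$. Merel \cite{Merel} bounded $\#E(F)[\tors]$ in terms of $d$ alone, and a bound polynomial in $d$ is expected. Clark and Pollack \cite{CP} found one for curves with $j(E)\in\Q$: for every $\epsilon>0$,
\begin{equation}\label{CPEQ}
\exp E(F)[\tors]=O_\epsilon(d^{3/2+\epsilon})\quad\text{and}\quad \#E(F)[\tors]=O_\epsilon(d^{5/2+\epsilon}).
\end{equation}
Their proof handles small primes with a uniform $\ell$-adic open image theorem. It handles large primes with a ramification theorem of Lozano-Robledo \cite{LR}, and combines the large primes by following ramification up a tower of torsion fields. Curves with complex multiplication (CM) are covered by quoting separate results.

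For $j(E)\in\Q$, Bourdon and Genao \cite{BG} lowered the two powers of $d$ in \eqref{CPEQ} to $1+\epsilon$ and $3/2+\epsilon$. For non-CM curves, Bourdon \cite{Bourdon} lowered them further to $1/2+\epsilon$ and $1+\epsilon$. These proofs again use uniform $\ell$-adic open image theorems and ramification estimates, and they add the classification of mod $\ell$ Galois images over $\Q$ for large $\ell$. In arbitrary fixed degree, \c{T}urca\c{s} \cite{Turcas} has derived a uniform adelic open image theorem from the Bombieri--Lang conjecture, a proof of which he reports to have been announced. We use none of these results.

\subsection{Polynomial bounds from isogeny bounds}
Our purpose is to give a short proof of \eqref{CPEQ}. It yields the following stronger statement.

\begin{thm}\label{MAIN}
There is an absolute constant $C$ such that every elliptic curve $E$ over a degree $d$ number field $F$ with $j(E)\in\Q$ satisfies
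\begin{equation}\label{MAINEQ}
\exp E(F)[\tors]\le C d\log\log 3d\quad\text{and}\quad \#E(F)[\tors]\le (Cd\log\log 3d)^2.
\end{equation}
\end{thm}

\noindent
The power of $d$ in the first bound is optimal: a CM curve over $\Q$ acquires a point of order $\ell$ in degree at most $2(\ell-1)$ for every large prime $\ell$ that splits in the CM field. For non-CM curves the bounds of \cite{Bourdon} are sharper, so the interest of Theorem \ref{MAIN} lies in its proof.

Clark and Pollack also give polynomial bounds in three further settings \cite[Thms.~1.5, 1.6 and 1.7]{CP}. One involves GRH, the Riemann Hypothesis for all Dedekind zeta functions. Another involves their hypothesis $\SI(d_0)$, which says that $X_0(\ell)$ has a noncuspidal non-CM point of degree $d_0$ for only finitely many primes $\ell$. The next theorem strengthens all three results.

\begin{thm}\label{GENERAL}
Let $\JJ\subset\Qbar$, and suppose that one of the following holds.
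\begin{itemize}
\item[a)] $\JJ$ is a quadratic field, and is not imaginary of class number one.
\item[b)] $\JJ$ is a number field containing no Hilbert class field of an imaginary quadratic field, and GRH holds.
\item[c)] $\JJ$ is the set of algebraic numbers of degree $d_0$, and $\SI(d_0)$ holds.
\end{itemize}
Then there is $C=C(\JJ)$ such that \eqref{MAINEQ} holds for every elliptic curve $E$ over a degree $d$ number field $F$ with $j(E)\in\JJ$.
\end{thm}

\begin{remark}
Bourdon \cite[\S1.1]{Bourdon} points out that the proof of \cite[Thm.~1.7]{CP} relies on a ramification result that contains an error. The proof of Theorem \ref{GENERAL} is independent of that result.
\end{remark}

\subsection{Strategy of the proofs}
Both theorems follow from one unconditional inequality, valid with or without CM.

\begin{thm}\label{MASTER}
There is an absolute constant $c$ such that every elliptic curve $E$ over a degree $d$ number field $F$ satisfies
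\[ \exp E(F)[\tors]\le c\, I(j(E))\, d\log\log 3d. \]
\end{thm}

\noindent
Here is the idea. Let $P$ be a torsion point on $E_j$. After an isogeny of degree at most $I(j)$, no nonzero subgroup of $\langle P\rangle$ is rational over $\Q(j)$. Let $n$ be the order of $P$ after this isogeny, and let $G\subset\GL_2(\Z/n\Z)$ be the image of Galois. Taking commutators shows that the stabilizer of $P$ has no more elements than $G\cap\SL_2(\Z/n\Z)$. By the Weil pairing, $P$ therefore has at least as many conjugates as a primitive $n$th root of unity. This holds for every $n$, with no loss at any prime, so small and large primes need not be separated.

It remains to bound $I(j)$. This is a question about isogenies over the base field, in which $F$ plays no part. We quote the following results.

\begin{thm}[Mazur \cite{Mazur}, Kenku \cite{Kenku}]\label{MK}
A finite cyclic $\Q$-rational subgroup of an elliptic curve over $\Q$ has order at most $163$.
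\end{thm}

\begin{thm}[Momose {\cite[Thm.~B]{Momose}}, Larson--Vaintrob {\cite[Cor.~6.5]{LV}}]\label{MLV}
Let $F_0$ be a field as in Theorem \ref{GENERAL}a) or, assuming GRH, as in Theorem \ref{GENERAL}b). Then only finitely many primes occur as the order of an $F_0$-rational subgroup of an elliptic curve over $F_0$.
\end{thm}

\noindent
Theorem \ref{MLV} and Mazur's part of Theorem \ref{MK}, the case of prime order, are also inputs to \cite{CP}. Kenku's part is only a convenience: see Remark \ref{NOKENKU}.

Parts of the argument have precedents. The twisting step in \S\ref{EXPSEC} and the idea of working through the primes one at a time are in \cite[\S3.2]{CP}. For CM curves, Bourdon, Clark and Stankewicz \cite{BCS} obtain roots of unity from a single torsion point. For points of prime or prime power order, lower bounds on the degree comparable to ours follow from the work of David \cite{David} and of Lombardo and Tronto \cite{LT} on scalars in Galois images. The step that we have not seen elsewhere is Lemma \ref{ORBIT}.

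The proof of Theorem \ref{MAIN} consists of \S\ref{DEGSEC} and \S\ref{EXPSEC}. The remaining subsections prove Theorem \ref{GENERAL}.

\section{A lower bound for the degree of a torsion point}\label{DEGSEC}

\subsection{A group theoretic lemma}

\begin{lemma}\label{ORBIT}
Let $G$ be a subgroup of $\GL_2(\Z/n\Z)$, and let $v\in V=(\Z/n\Z)^2$ have order $n$. If no nonzero subgroup of $\langle v\rangle$ is $G$-stable, then
\[ \#(Gv)\ge \#\det G. \]
\end{lemma}

\begin{proof}
Let $H\subset G$ be the stabilizer of $v$, and let $S=G\cap\SL_2(\Z/n\Z)$. Since $\#(Gv)=[G:H]$ and $\#\det G=[G:S]$, we must show that $\#H\le\#S$.

Write $n=\ell_1^{a_1}\cdots\ell_k^{a_k}$, and let $V=V_1\oplus\dots\oplus V_k$ and $v=v_1+\dots+v_k$ be the primary decompositions. Each $V_i$ is $G$-stable. Each $v_i$ is a multiple of $v$, so it is fixed by $H$. By hypothesis, some $g_i\in G$ moves the subgroup $\langle \ell_i^{a_i-1}v_i\rangle$ of order $\ell_i$. Then $v_i$ and $g_iv_i$ are linearly independent in $V_i/\ell_iV_i$, so they generate $V_i$.

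For $0\le i\le k$, let $H_i\subset H$ and $S_i\subset S$ be the subgroups of elements acting trivially on $V_1\oplus\dots\oplus V_i$. Thus $H_0=H$, $S_0=S$ and $H_k=S_k=\{1\}$.

Fix $1\le i\le k$. For $h\in H_{i-1}$, the commutator $s=g_i^{-1}hg_ih^{-1}$ has determinant $1$, and it acts trivially on $V_1\oplus\dots\oplus V_{i-1}$ because $h$ does. So $s\in S_{i-1}$, and $hg_iv_i=g_ishv_i=g_isv_i$. This proves that
\[ H_{i-1}\,g_iv_i\subset g_i\,S_{i-1}v_i. \]
The stabilizer of $g_iv_i$ in $H_{i-1}$ is $H_i$, since $v_i$ and $g_iv_i$ generate $V_i$. The stabilizer of $v_i$ in $S_{i-1}$ contains $S_i$. Hence
\[ [H_{i-1}:H_i]=\#(H_{i-1}\,g_iv_i)\le\#(S_{i-1}v_i)\le[S_{i-1}:S_i]. \]
Multiplying over $i$ gives $\#H\le\#S$.
\end{proof}

\subsection{A consequence for elliptic curves}

\begin{thm}\label{DEGREE}
Let $E$ be an elliptic curve over a number field $K$, and let $P\in E(\Qbar)$ be a torsion point. Let $A$ be the largest $K$-rational subgroup of $\langle P\rangle$, and put $n=[\langle P\rangle:A]$. Then
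\[ \varphi(n)\le [K(P):\Q]. \]
\end{thm}

\begin{proof}
The quotient isogeny $E\to E'=E/A$ is defined over $K$. The image $P'$ of $P$ has order $n$, and $K(P')\subset K(P)$. The preimage of a $K$-rational subgroup of $\langle P'\rangle$ is a $K$-rational subgroup of $\langle P\rangle$, so it lies in $A$. Thus $\langle P'\rangle$ has no nonzero $K$-rational subgroup.

Lemma \ref{ORBIT} therefore applies to $P'$ and the image $G$ of $\gal_K$ in $\Aut E'[n]\cong\GL_2(\Z/n\Z)$. By the Weil pairing, the determinant of this representation is the mod $n$ cyclotomic character. So
\[ [K(P):K]\ge[K(P'):K]=\#(GP')\ge\#\det G=[K(\mu_n):K], \]
and $[K(P):\Q]\ge[K(\mu_n):\Q]\ge\varphi(n)$.
\end{proof}

\section{The proofs of Theorems \ref{MAIN}, \ref{GENERAL} and \ref{MASTER}}

\subsection{Bounding the exponent and the order}\label{EXPSEC}

\begin{proof}[Proof of Theorem \ref{MASTER}]
Put $j=j(E)$, $K=\Q(j)\subset F$ and $N=\exp E(F)[\tors]$. The curves $E$ and $E_j$ become isomorphic over an extension $F'/F$ of degree at most $6$ \cite[Prop.~X.5.4]{Silverman}. So $E_j(F')$ contains a point $P$ of order $N$. Theorem \ref{DEGREE}, applied to $E_j$ over $K$, gives a factorization
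\[ N=\#A\cdot n,\qquad \#A\le I(j),\qquad \varphi(n)\le [F':\Q]\le 6d. \]
We have $n=O(\varphi(n)\log\log 3n)$ \cite[Thm.~328]{HW}. This gives first $n=O(d^2)$ and then $n=O(d\log\log 3d)$, with absolute implied constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Theorem \ref{MK}, $I(j)\le163$ for all $j\in\Q$. So Theorem \ref{MASTER} gives the first bound in \eqref{MAINEQ}. The second follows, because a subgroup of $E(\Qbar)$ of exponent $N$ lies in $E[N]$, which has order $N^2$.
\end{proof}

\subsection{From prime isogenies to cyclic isogenies}
Theorem \ref{MLV} and hypothesis $\SI(d_0)$ concern subgroups of prime order, whereas $I(j)$ involves all cyclic subgroups. The passage from one to the other is standard; compare \cite{KM} and \cite[\S2.3]{CP}. We include it for completeness.

Recall that the $j$-invariants of curves with CM by a given imaginary quadratic order $\OO$ form one Galois orbit over $\Q$, whose size is the class number of $\OO$ \cite[\S13.A]{Cox}. Only finitely many orders have a given class number, by Heilbronn's theorem \cite{Heilbronn} and the class number formula for orders \cite[Thm.~7.24]{Cox}. So there are only finitely many CM $j$-invariants of each degree.

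\begin{lemma}\label{FINITE}
For every $j\in\Qbar$ we have $I(j)<\infty$.
\end{lemma}

\begin{proof}
Put $K=\Q(j)$ and $E=E_j$. We claim that $\End_K E=\Z$. This is clear unless $E$ has CM, say by $\OO$. In that case $j$ is conjugate to the real number $j(\C/\OO)$, so $K$ has a real embedding. The action on invariant differentials embeds the ring $\End_KE$ in $K$, so this ring is not an imaginary quadratic order. The claim follows.

By Shafarevich's theorem, the curves $E'$ that are $K$-isogenous to $E$ fall into finitely many $K$-isomorphism classes \cite[Cor.~IX.6.2]{Silverman}. For each such $E'$, composition with a $K$-isogeny $E'\to E$ embeds $\Hom_K(E,E')$ in $\End_KE=\Z$. So $\Hom_K(E,E')=\Z\psi$ for some isogeny $\psi$. For $r\neq0$ the kernel of $r\psi$ contains $E[r]$, so it can be cyclic only if $r=\pm1$. Thus a finite cyclic $K$-rational subgroup $A$ is determined by the $K$-isomorphism class of $E/A$, and there are finitely many such $A$.
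\end{proof}

\begin{lemma}\label{CYCLIC}
Let $d_0,\ell_0\in\Z^+$, and let $\JJ$ be a set of algebraic numbers of degree at most $d_0$. Suppose that for all but finitely many $j\in\JJ$, the curve $E_j$ has no $\Q(j)$-rational subgroup of prime order greater than $\ell_0$. Then $I$ is bounded on $\JJ$.
\end{lemma}

\begin{proof}
Frey \cite[Prop.~2]{Frey} showed that if a smooth projective geometrically integral curve over $\Q$ has a rational point and infinitely many points of degree at most $d_0$, then it has a nonconstant map to $\PP^1$ of degree at most $2d_0$. Abramovich \cite[Thm.~0.1]{Abramovich} showed that every nonconstant map $X_0(M)\to\PP^1$ has degree at least $7M/800$. Since $X_0(M)$ has a rational cusp, it has only finitely many points of degree at most $d_0$ whenever $M>B\coloneqq229d_0$.

Let $j\in\JJ$ lie outside the finite exceptional set, and suppose that $E_j$ has a cyclic $\Q(j)$-rational subgroup of order $m>B$. Every prime factor of $m$ is at most $\ell_0$, so the least divisor $M$ of $m$ exceeding $B$ satisfies $M\le B\ell_0$. Hence $j$ is the image of a point of degree at most $d_0$ on some $X_0(M)$ with $B<M\le B\ell_0$. There are finitely many such points. So $I(j)\le B$ for all but finitely many $j\in\JJ$, and Lemma \ref{FINITE} covers the rest.
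\end{proof}

\begin{remark}\label{NOKENKU}
Lemma \ref{CYCLIC} with $\JJ=\Q$ shows that Theorem \ref{MAIN} needs only the prime order case of Theorem \ref{MK}.
\end{remark}

\subsection{Proof of Theorem \ref{GENERAL}}
As in the proof of Theorem \ref{MAIN}, it suffices to show that $I$ is bounded on $\JJ$. We check the hypothesis of Lemma \ref{CYCLIC}.

In cases a) and b), $\JJ$ is a number field $F_0$. For $j\in F_0$, every $\Q(j)$-rational subgroup of $E_j$ is $F_0$-rational, so Theorem \ref{MLV} supplies $\ell_0$.

In case c), discard the finitely many CM invariants in $\JJ$. For any remaining $j$, a $\Q(j)$-rational subgroup of $E_j$ of prime order $\ell$ gives a noncuspidal non-CM point of $X_0(\ell)$. This point is defined over $\Q(j)$ and maps to $j$, so its degree is exactly $d_0$. Thus $\SI(d_0)$ supplies $\ell_0$. \qed

\begin{thebibliography}{BCS17}

\bibitem[Ab96]{Abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}. Internat. Math. Res. Notices 1996, 1005--1011.

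\bibitem[BCS17]{BCS} A. Bourdon, P.L. Clark and J. Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}. Trans. Amer. Math. Soc. 369 (2017), 8457--8496.

\bibitem[BG24]{BG} A. Bourdon and T. Genao, \emph{Uniform polynomial bounds on torsion from rational geometric isogeny classes}. arXiv:2409.08214.

\bibitem[Bo26]{Bourdon} A. Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}. arXiv:2608.19354.

\bibitem[Co13]{Cox} D.A. Cox, \emph{Primes of the form $x^2+ny^2$}. Second edition. Wiley, 2013.

\bibitem[CP18]{CP} P.L. Clark and P. Pollack, \emph{Pursuing polynomial bounds on torsion}. Israel J. Math. 227 (2018), 889--909.

\bibitem[Da10]{David} A. David, \emph{Borne uniforme pour les homoth\'eties dans l'image de Galois associ\'ee aux courbes elliptiques}. arXiv:1007.4725.

\bibitem[Fr94]{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}. Israel J. Math. 85 (1994), 79--83.

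\bibitem[He34]{Heilbronn} H. Heilbronn, \emph{On the class-number in imaginary quadratic fields}. Quart. J. Math. 5 (1934), 150--160.

\bibitem[HW08]{HW} G.H. Hardy and E.M. Wright, \emph{An introduction to the theory of numbers}. Sixth edition. Oxford University Press, 2008.

\bibitem[Ke82]{Kenku} M.A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}. J. Number Theory 15 (1982), 199--202.

\bibitem[KM95]{KM} S. Kamienny and B. Mazur, \emph{Rational torsion of prime order in elliptic curves over number fields}. Ast\'erisque 228 (1995), 81--100.

\bibitem[LR18]{LR} \'A. Lozano-Robledo, \emph{Uniform boundedness in terms of ramification}. Res. Number Theory 4 (2018), no.~1.

\bibitem[LT21]{LT} D. Lombardo and S. Tronto, \emph{Some uniform bounds for elliptic curves over $\Q$}. arXiv:2106.09950.

\bibitem[LV14]{LV} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}. With an appendix by B. Conrad. J. Inst. Math. Jussieu 13 (2014), 517--559.

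\bibitem[Ma78]{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}. Invent. Math. 44 (1978), 129--162.

\bibitem[Me96]{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}. Invent. Math. 124 (1996), 437--449.

\bibitem[Mo95]{Momose} F. Momose, \emph{Isogenies of prime degree over number fields}. Compositio Math. 97 (1995), 329--348.

\bibitem[Si09]{Silverman} J.H. Silverman, \emph{The arithmetic of elliptic curves}. Second edition. Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Tu26]{Turcas} G.C. \c{T}urca\c{s}, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}. arXiv:2612.13015.

\end{thebibliography}
\end{document}
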